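\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\distr}{\mathscr D'}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal optical tomography with measurable coefficients]{Uniqueness and gauge in nonlocal diffuse optical tomography with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

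\begin{abstract}
We study the recovery of the diffusion $\gamma$ and the absorption $q$ in the equation $L^s_\gamma u+qu=0$ from partial exterior data. Zimmermann proved uniqueness for uniformly elliptic diffusions of critical Sobolev regularity, provided the absorptions agree in the whole overlap $W$ of the measurement sets. We prove uniqueness for all $n\geq1$ and $0<s<1$ and for measurable diffusions, which may be unbounded or degenerate. The absorptions only have to agree on a subset of $W$ of Hausdorff dimension greater than $n-1$. This threshold is optimal, since every proper real algebraic set is the exact coincidence set of a smooth counterexample. For uniformly elliptic measurable diffusions we also characterize the pairs that have the same data. As a consequence, a diffusion that is known outside the domain and takes finitely many values inside is determined together with the absorption.
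\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of inverse problems for nonlocal elliptic equations was started by Ghosh, Salo and Uhlmann \cite{GSU20}. They showed that a bounded potential in the equation $((-\Delta)^s+q)u=0$ in $\Omega$ is determined by the Dirichlet to Neumann (DN) map on arbitrary open subsets of the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Their tools were the unique continuation principle (UCP) for $(-\Delta)^s$ and Runge approximation. Rough potentials were treated in \cite{RS20}.

A variable leading coefficient appears in the \emph{fractional conductivity operator} $L^s_\gamma$, which is associated with the form
\begin{equation}\label{eq:form}
B_\gamma(u,v)=\frac{C_{n,s}}2\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dxdy.
\end{equation}
The constant is chosen so that $L^s_1=(-\Delta)^s$. The inverse problem for $L^s_\gamma u=0$ was introduced in \cite{Cov20}. For overlapping measurement sets, global uniqueness was proved under Sobolev regularity assumptions in \cite{CRZ22,RZ22b}. Recently Uhlmann and Zimmermann \cite{UZ26} proved it on bounded domains for all uniformly elliptic $\gamma$. Here and below, \emph{uniformly elliptic} means that $\gamma>0$ and $\gamma,1/\gamma\in L^\infty(\R^n)$. For disjoint measurement sets there are counterexamples \cite{RZ22a,RZ22b}.

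\subsection{The local optical tomography problem}

In stationary diffuse optical tomography one tries to find both coefficients of $-\operatorname{div}(\gamma\nabla u)+qu=0$ from boundary data. Arridge and Lionheart \cite{AL98} observed that this is impossible in general. The Liouville substitution $v=\gamma^{1/2}u$ shows that interior changes of $(\gamma,q)$ which preserve $\gamma^{-1/2}\Delta\gamma^{1/2}+q/\gamma$ are invisible. Harrach proved that uniqueness is restored if $\gamma$ is piecewise constant and $q$ is piecewise analytic \cite{Har09}, and he described the information contained in the data for piecewise analytic coefficients \cite{Har12}.

\subsection{The nonlocal problem and main results}

Zimmermann \cite{Zim23} introduced the \emph{nonlocal optical tomography equation}
\begin{equation}\label{eq:NOT}
L^s_\gamma u+qu=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e.
\end{equation}
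(A different model, based on fractional powers of the conductivity operator, is studied in \cite{LZ24}.) The source $f$ is supported in $W_1$ and the response is observed in $W_2$. The \emph{measurement sets} $W_1,W_2\subset\Omega_e$ are nonempty and open, and we always write $W=W_1\cap W_2$. By \cite[Theorem 1.1]{Zim23}, if $W\ne\emptyset$, then equality of the data of two pairs $(\gamma_j,q_j)$ implies $\gamma_1=\gamma_2$ in $\R^n$ and $q_1=q_2$ in $\Omega$, under the following assumptions:
\begin{enumerate}[label=(Z\arabic*)]
\item $s<n/2$ and $\Omega$ is bounded in one direction;
\item $\gamma_j$ is uniformly elliptic and a.e.\ continuous in $W$, and $\gamma_j^{1/2}-1\in H^{s,n/s}(\R^n)$;
\item $q_j$ is the sum of a small and a nonnegative Sobolev multiplier, and $q_j\in L^r_{loc}(W)$ for some $r>n/2s$;
\item $q_1=q_2$ in $W$.
\end{enumerate}
It is shown there that (Z4) cannot simply be omitted. The case where $W\cap\{q_1=q_2\}$ has no interior points is left open.

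\begin{question}\label{q:one}
Are (Z1)--(Z3) needed, and how small may the set be on which the absorptions are assumed to agree?
\end{question}

We keep only assumptions that concern the forward problem. Throughout, $n\geq1$, $0<s<1$, and $\Omega\subset\R^n$ is any nonempty open set with $\Omega_e\neq\emptyset$. Coefficients and solutions are real valued.

\begin{definition}\label{def:adm}
A \emph{diffusion} is a measurable function $\gamma\colon\R^n\to(0,\infty)$ such that $B_\gamma(\varphi,\varphi)<\infty$ for all $\varphi\in C_c^\infty(\R^n)$. We let $\widetilde H^s_\gamma(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $(B_\gamma(u,u)+\|u\|_{L^2}^2)^{1/2}$. A pair $(\gamma,q)$, consisting of a diffusion and a distribution $q\in\distr(\R^n)$, is \emph{admissible} if
\[
B_{\gamma,q}(\varphi,\psi)=B_\gamma(\varphi,\psi)+\langle q,\varphi\psi\rangle
\]
extends from $C_c^\infty(\Omega)$ to a bounded form on $\widetilde H^s_\gamma(\Omega)$, and the induced operator $\widetilde H^s_\gamma(\Omega)\to(\widetilde H^s_\gamma(\Omega))^*$ is Fredholm.
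\end{definition}

This class contains the pairs considered in \cite{Zim23} and \cite{UZ26}, as well as pairs with unbounded and degenerate diffusions (Remark~\ref{rem:examples}). Since zero may be a Dirichlet eigenvalue, we use the Cauchy data
\[
\cC_{\gamma,q}=\big\{(f,B_{\gamma,q}(u,\cdot)|_{C_c^\infty(W_2)})\,;\ f\in C_c^\infty(W_1),\ u\text{ solves \eqref{eq:NOT}}\big\}.
\]
If \eqref{eq:NOT} is uniquely solvable, this is the graph of the partial DN map $f\mapsto\Lambda_{\gamma,q}f|_{W_2}$.

\begin{theorem}[Global uniqueness]\label{thm:main}
Assume $W\neq\emptyset$, and let $(\gamma_1,q_1)$, $(\gamma_2,q_2)$ be admissible pairs with $\cC_{\gamma_1,q_1}=\cC_{\gamma_2,q_2}$. Then $\gamma_1=\gamma_2$ a.e.\ in $W_1\cup W_2$, and there is a real analytic function $F$ on $W$ such that
\begin{equation}\label{eq:analytic}
q_1-q_2=\gamma_1^{1/2}F\quad\text{in }W.
\end{equation}
Call $E=\{x\in W\,;\,F(x)=0\}$ the coincidence set, and suppose that one of the following conditions holds:
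\begin{enumerate}[(i)]
\item $q_1=q_2$ on a subset of $W$ of positive measure;
\item $\mathcal H^{n-1}(E\cap L)=\infty$ for some compact $L\subset W$, which is the case if $E$ has Hausdorff dimension greater than $n-1$;
\item $E$ contains a sequence $x_j\to x_0\in W$, $x_j\neq x_0$, whose directions $(x_j-x_0)/|x_j-x_0|$ accumulate at every point of $S^{n-1}$;
\item $F$ agrees with a polynomial on a set of positive measure.
\end{enumerate}
Then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$ and $q_1=q_2$ in $\Omega\cup W$.
\end{theorem}

\begin{remark}
By \eqref{eq:analytic}, the distribution $q_1-q_2$ is locally integrable in $W$, so (i) is meaningful, and $E=W\cap\{q_1=q_2\}$ up to a null set. The two sets are equal if $q_1-q_2$ is continuous and $\gamma_1$ is uniformly elliptic.

Condition (iv) is automatic if the coefficients take only countably many values in some ball contained in $W$. Thus, for media that are piecewise homogeneous near one sensor, nothing has to be known about the values of the absorption.
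\end{remark}

The next result shows that the dimension $n-1$ is the true threshold, even for smooth positive coefficients.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $P\neq0$ be a real polynomial and let $D\Subset\Omega$ be a ball. There are smooth functions $\gamma,q\colon\R^n\to[1/2,2]$ with $0\neq\gamma-1\in C_c^\infty(D)$ such that $\cC_{\gamma,q}=\cC_{1,1}$ for all measurement sets and
\[
\{x\in\Omega_e\,;\,q(x)=1\}=\{x\in\Omega_e\,;\,P(x)=0\}.
\]
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:non} answer Question~\ref{q:one}, and they show that both outcomes occur in the case left open in \cite{Zim23}. Agreement along one suitable convergent sequence forces uniqueness. Agreement on finitely many points, hyperplanes or spheres never does. For $n=1$, a set with compact closure in $W$ forces uniqueness if and only if it is infinite.

\begin{question}
What do the data determine if nothing is assumed about $q_1-q_2$?
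\end{question}

Here we also allow disjoint measurement sets. We say that condition (G) holds if at least one of the following is true:
\begin{enumerate}[label=(G\arabic*)]
\item some connected component of $\Omega_e$ meets both $W_1$ and $W_2$;
\item $n=1$;
\item $\gamma_1/\gamma_2$ is a.e.\ constant in some ball contained in $W_2$.
\end{enumerate}
In particular, (G) holds whenever $W\neq\emptyset$ or $\Omega_e$ is connected.

\begin{theorem}[Characterization of the gauge]\label{thm:gauge}
Let $(\gamma_j,q_j)$, $j=1,2$, be admissible pairs such that $\gamma_j$ is uniformly elliptic and $q_j\in M(H^s\to H^{-s})$. Assume \textup{(G)} and put $h=(\gamma_1/\gamma_2)^{1/2}$. Then $\cC_{\gamma_1,q_1}=\cC_{\gamma_2,q_2}$ if and only if the following two conditions hold:
\begin{enumerate}[(a)]
\item for some constant $c>0$, one has $h=1/c$ a.e.\ in $W_1$ and $h=c$ a.e.\ in $W_2$ (so $c=1$ if $W\ne\emptyset$);
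\item $h\in H^s_{loc}(\Omega)$ and
\begin{equation}\label{eq:gauge}
L^s_{\gamma_2}h+q_2h=q_1h^{-1}\quad\text{in }\Omega\cup W.
\end{equation}
\end{enumerate}
In this case multiplication by $h$ is an isomorphism of $\widetilde H^s(\Omega)$.
\end{theorem}

Formally, \eqref{eq:gauge} says that the two Liouville potentials
\[
-\gamma_j^{-1/2}(-\Delta)^s\gamma_j^{1/2}+q_j/\gamma_j
\]
agree. Under (Z1)--(Z3) and for $W_1=W_2$, this characterization appears in the proof of \cite[Theorem 1.4]{Zim23}. For measurable diffusions neither potential is defined in general, and the Sobolev regularity of $h$ is part of the conclusion. This leads to a nonlocal version of Harrach's theorem. It allows arbitrary measurable pieces and requires no structure of the absorption.

\begin{theorem}[Piecewise constant diffusions]\label{thm:pc}
Let $W_1,W_2$ be arbitrary measurement sets and let $r=\max(1,\frac1{2s})$. Let $(\gamma_j,q_j)$, $j=1,2$, be admissible pairs such that
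\begin{enumerate}[(i)]
\item $\gamma_1,\gamma_2$ are uniformly elliptic, take finitely many values in $\Omega$, and agree a.e.\ outside $\Omega$;
\item $q_j\in M(H^s\to H^{-s})$ and $q_j\in L^r(\Omega\cap B_R)$ for all $R>0$.
\end{enumerate}
If $\cC_{\gamma_1,q_1}=\cC_{\gamma_2,q_2}$, then $\gamma_1=\gamma_2$ a.e.\ and $q_1=q_2$ in $\Omega\cup W$. For $s<1/2$, this is false if $r$ is replaced by any exponent in $[1,\frac1{2s})$.
\end{theorem}

The outline of the proof of Theorem~\ref{thm:main} comes from \cite{RZ22b,Zim23,UZ26}. One determines $\gamma$ in the measurement sets, compares the weighted solutions $\gamma_j^{1/2}u_j$, and applies the UCP to $\gamma_1^{1/2}-\gamma_2^{1/2}$. The idea of doing this without the Liouville reduction is due to \cite{UZ26}. In those papers the first step uses concentration of energy, which in the presence of $q$ requires the absorption to be of lower order. We use instead the singularity generated by a point source, observed away from the source. There the exterior values of $q$ are invisible and the relevant quantities are analytic. (Analytic continuation of off-diagonal data is also used in \cite{Lin26}, for translation invariant kernels.) The other new ingredients are the multiplier estimate in Lemma~\ref{lem:mult} and the algebraic construction in Section~\ref{sec:non}.

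Two questions remain open. We do not know whether (G) can be dropped in Theorem~\ref{thm:gauge}. We also do not decide which non-algebraic analytic sets occur as coincidence sets.

\section{Preliminaries}

\subsection{The kernel of the fractional Laplacian}

Put $p=n+2s$ and $k(z)=C_{n,s}|z|^{-p}$. Let $L^1_s$ be the space of measurable functions $v$ with $\|v\|_{L^1_s}=\int_{\R^n}|v(y)|(1+|y|)^{-p}\,dy<\infty$. For $v\in L^1_s$ and $x\notin\supp v$, set
\[
Kv(x)=\int_{\R^n}k(x-y)v(y)\,dy=-(-\Delta)^sv(x).
\]
The function $Kv$ is real analytic in $\R^n\setminus\supp v$. Indeed, near any point of this set, $k(\cdot-y)$ extends holomorphically to a complex ball independent of $y\in\supp v$, with the bound $C(1+|y|)^{-p}$. Moreover, $\sup_L|Kv|\leq C\|v\|_{L^1_s}$ if $L$ is compact and $v$ is supported in a fixed closed set disjoint from $L$.

\begin{lemma}[Derivatives of the kernel]\label{lem:kernel}
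For each multi-index $\alpha$ and each integer $j\geq|\alpha|$, there is a homogeneous polynomial $P_{\alpha,j}$ of degree $2j-|\alpha|$ such that
\[
P_{\alpha,j}(\partial)k(z)=z^\alpha|z|^{-p-2j}\quad\text{for }z\neq0.
\]
\end{lemma}

\begin{proof}
For $\alpha=0$, iterate the formula $\Delta|z|^{-t}=t(t+2-n)|z|^{-t-2}$, whose coefficient is nonzero for $t\geq p$. The general case follows by induction on $|\alpha|$ from
\[
(p+2j)z^{\alpha+e_i}|z|^{-p-2j-2}=\alpha_iz^{\alpha-e_i}|z|^{-p-2j}-\partial_i\big(z^\alpha|z|^{-p-2j}\big).\qedhere
\]
\end{proof}

The UCP in $L^1_s$ is proved in \cite{UZ26}. We need a slightly stronger form, which follows from the classical inversion argument of M.~Riesz \cite{Rie38}; see also \cite{GSU20,Kry18}.

\begin{lemma}[UCP]\label{lem:ucp}
Let $v\in L^1_s$ vanish near $x_0$. If the Taylor series of $Kv$ at $x_0$ is a polynomial, then $v=0$. In particular, if $v\neq0$, then $Kv\neq0$ a.e.\ in $\R^n\setminus\supp v$.
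\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and that all derivatives of $Kv$ of order at least $N$ vanish at $0$. Lemma~\ref{lem:kernel} with $j=|\alpha|+N$ gives
\[
\int_{\R^n}\Big(\frac y{|y|^2}\Big)^\alpha|y|^{-p-2N}v(y)\,dy=0\quad\text{for all }\alpha.
\]
So the image of the finite signed measure $|y|^{-p-2N}v\,dy$ under the inversion $y\mapsto y/|y|^2$ has bounded support and vanishing moments. It is zero by the Weierstrass theorem, and hence $v=0$. The last assertion follows by analyticity.
\end{proof}

We will also use the following fact \cite[3.4.8]{Fed69}. If a real analytic function on a connected open subset of $\R^n$ does not vanish identically, then its zero set has locally finite $\mathcal H^{n-1}$ measure.

\subsection{Sobolev spaces and multipliers}

We write $H^s=H^s(\R^n)$, and $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s$. By mollification, it contains every $H^s$ function with compact support in $\Omega$. If $\gamma$ is uniformly elliptic, then $B_\gamma(u,u)+\|u\|_{L^2}^2$ is comparable to $\|u\|_{H^s}^2$, and so $\widetilde H^s_\gamma(\Omega)=\widetilde H^s(\Omega)$.

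A distribution $q$ belongs to $M(H^s\to H^{-s})$ if $|\langle q,uv\rangle|\leq C\|u\|_{H^s}\|v\|_{H^s}$ for all $u,v\in C_c^\infty(\R^n)$. The continuous extension of this form to $H^s\times H^s$ is denoted by $\langle qu,v\rangle$. We let $\rho_\eps$ be a standard radial mollifier.

\begin{lemma}[Dependence on the product]\label{lem:product}
If $q\in M(H^s\to H^{-s})$ and $u,v\in H^s$, then $\langle qu,v\rangle$ depends only on the function $uv$. It equals $\int quv\,dx$ if $uv$ is bounded and has compact support in an open set where $q$ is locally integrable.
\end{lemma}

\begin{proof}
Write $\rho_\eps$ as a product of two test functions. Translation invariance of the $H^s$ norm then shows that $\rho_\eps*q\in L^\infty(\R^n)$. The identity
\[
\int(\rho_\eps*q)uv\,dx=\int\rho_\eps(z)\langle q\,u(\cdot+z),v(\cdot+z)\rangle\,dz
\]
holds for test functions, and hence for $u,v\in H^s$ by density. Its right side tends to $\langle qu,v\rangle$ as $\eps\to0$. Both claims follow.
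\end{proof}

We now explain the meaning of \eqref{eq:gauge}. Let $U$ be open, let $\gamma$ be uniformly elliptic and let $h\in L^\infty(\R^n)\cap H^s_{loc}(U)$. For $\varphi\in H^s$ with compact support in $U$, we set
\[
\langle L^s_\gamma h,\varphi\rangle=B_\gamma(h,\varphi),\qquad\langle qh,\varphi\rangle=\langle q(\chi h),\varphi\rangle,
\]
where $\chi\in C_c^\infty(U)$ equals one near $\supp\varphi$. By Lemma~\ref{lem:product}, the choice of $\chi$ is irrelevant. The splitting $h=\chi h+(1-\chi)h$ shows that $B_\gamma(h,\varphi)$ converges absolutely. Both expressions are continuous in $\varphi\in H^s$ when the support stays in a fixed compact subset of $U$. If $h$ is bounded below by a positive constant, the same applies to $h^{-1}$. Hence, if \eqref{eq:gauge} holds in the sense of distributions, it may be tested with every such $\varphi$.

\section{The forward problem and its Cauchy data}

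\subsection{Basics on measurable diffusions}

Let $\gamma$ be a diffusion, and write $a=\gamma^{1/2}$ and $Y=\widetilde H^s_\gamma(\Omega)$. By Fatou's lemma, the functions $u\in L^2(\R^n)$ with $B_\gamma(u,u)<\infty$ form a Hilbert space. It contains $Y$ as a closed subspace, and the elements of $Y$ vanish a.e.\ outside $\Omega$.

\begin{lemma}[Tail estimate]\label{lem:tail}
One has $a\in L^1_s$, and $\|aw\|_{L^1_s}\leq C\|w\|_Y$ for all $w\in Y$.
\end{lemma}

\begin{proof}
If $\varphi\in C_c^\infty(B_{2R})$ equals one on $B_R$, then
\[
\infty>B_\gamma(\varphi,\varphi)\geq c_R\int_{B_R}a\,dx\int_{\R^n\setminus B_{2R}}a(y)(1+|y|)^{-p}\,dy.
\]
Both factors are positive, so both are finite. Since $R$ is arbitrary, $a\in L^1_s$. Next, fix a ball $D\Subset\Omega_e$ and keep only $(x,y)\in\Omega\times D$ in \eqref{eq:form}. This gives $B_\gamma(w,w)\geq c\int aw^2(1+|x|)^{-p}\,dx$. The Cauchy--Schwarz inequality finishes the proof.
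\end{proof}

We can therefore define $S\colon Y\to L^1_{loc}(\Omega_e)$ by $Sw=aK(aw)$. By Lemma~\ref{lem:ucp},
\begin{equation}\label{eq:Sinj}
Sw=0\text{ in some ball of }\Omega_e\quad\Longrightarrow\quad w=0.
\end{equation}
For $f\in C_c^\infty(\Omega_e)$ and $w\in Y$ the supports are separated, so $B_\gamma(f,w)=-\int fSw\,dx$.

\begin{remark}\label{rem:examples}
The following pairs are admissible.
\begin{enumerate}[(a)]
\item The pairs satisfying (Z1)--(Z3), by \cite[Theorem 3.2]{Zim23} and its proof.
\item For any $\Omega$, the pairs for which $0<\gamma\in L^1_{loc}(\R^n)$, $\gamma^{1/2}\in L^1_s$, and $q$ lies between two positive constants in $\Omega$. Using $2a(x)a(y)\leq\gamma(x)+\gamma(y)$ near the diagonal, one sees that $\gamma$ is a diffusion. The form is bounded and coercive.
\item For bounded $\Omega$, the pairs for which $\gamma$ is uniformly elliptic and $q\in L^r(\Omega)$ with $r>\max(1,n/2s)$. No sign or size condition is needed, since the form is a compact perturbation of a coercive one.
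\end{enumerate}
\end{remark}

\subsection{Solvability and Runge approximation}

Let $(\gamma,q)$ be admissible. Denote by $A\colon Y\to Y^*$ the operator induced by $B_{\gamma,q}$, and put $Z=\ker A$. The form $B_{\gamma,q}$ extends to $C_c^\infty(\Omega_e)\oplus Y$, and $q$ contributes nothing to the cross terms. A \emph{solution} of \eqref{eq:NOT} with exterior value $f\in C_c^\infty(\Omega_e)$ is a function $u=f+w$, $w\in Y$, with $B_{\gamma,q}(u,\varphi)=0$ for all $\varphi\in Y$. Equivalently,
\begin{equation}\label{eq:sol}
B_{\gamma,q}(w,\varphi)=\int fS\varphi\,dx\quad\text{for all }\varphi\in Y.
\end{equation}
Its Neumann data are given by
\begin{equation}\label{eq:neumann}
B_{\gamma,q}(u,g)=B_\gamma(f,g)+\langle q,fg\rangle-\int gSw\,dx,\qquad g\in C_c^\infty(\Omega_e).
\end{equation}
In $\Omega_e\setminus\supp f$, this distribution is the function $-aK(au)$.

\begin{lemma}[Solvability and Runge approximation]\label{lem:solv}
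Let $(\gamma,q)$ be admissible.
\begin{enumerate}[(i)]
\item A solution with exterior value $f$ exists if and only if $\int fSz\,dx=0$ for all $z\in Z$. If it exists and $f$ is supported in a fixed compact subset of $\Omega_e$, it can be chosen so that $\|w\|_Y\leq C\|af\|_{L^1}$.
\item Let $D\Subset\Omega_e$ be a ball and let $z_1,\dots,z_d$ be a basis of $Z$. There are $f_1,\dots,f_d\in C_c^\infty(D)$ such that, with
\[
T_Df=\sum_{i=1}^d\Big(\int fSz_i\,dx\Big)f_i,
\]
the function $f-T_Df$ is the exterior value of a solution for every $f\in C_c^\infty(\Omega_e)$. Moreover, some solution has a nonzero exterior value in $C_c^\infty(D)$.
\item The functions $w\in Y$ for which $f+w$ is a solution for some $f\in C_c^\infty(W_1)$ form a dense subspace of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Since $A$ is symmetric and Fredholm, its range is the annihilator of $Z$, and it has a bounded right inverse on its range. By Lemma~\ref{lem:tail}, the right side of \eqref{eq:sol} is a functional of norm at most $C\|af\|_{L^1}$.

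(ii): By \eqref{eq:Sinj}, the functions $Sz_i|_D$ are linearly independent. Choose $f_i$ with $\int f_iSz_j\,dx=\delta_{ij}$ and apply (i). The last claim holds because (i) imposes only finitely many linear conditions.

(iii): We use the duality argument of \cite{GSU20}. Let $\ell\in Y^*$ annihilate all such $w$. Then $\ell$ annihilates $Z$, so $\ell=A\varphi$ for some $\varphi\in Y$. By \eqref{eq:sol} and (i), we have $\int fS\varphi\,dx=0$ for every $f\in C_c^\infty(W_1)$ that annihilates the finite dimensional space $SZ$. Hence $S\varphi=Sz$ in $W_1$ for some $z\in Z$. By \eqref{eq:Sinj}, $\varphi=z$, and so $\ell=0$.
\end{proof}

\section{Inverse problem}

In Section~\ref{sec:unique} we prove Theorem~\ref{thm:main}. Theorems~\ref{thm:gauge} and \ref{thm:pc} are proved in Sections~\ref{sec:gauge} and \ref{sec:pc}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}. We write $a_j,Y_j,S_j,Z_j$ for the objects attached to $(\gamma_j,q_j)$, and we put $\cB_j=B_{\gamma_j,q_j}$ and $h=a_1/a_2$. The operators $T_D$ always refer to the first pair.

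\subsection{Uniqueness}\label{sec:unique}

\subsubsection{Exterior determination and relation of solutions}

We call $(u_1,u_2)$ a \emph{matched pair} if $u_j$ is a solution for $(\gamma_j,q_j)$, both solutions have the same exterior value $f\in C_c^\infty(W_1)$, and their Neumann data agree in $W_2$. Matched pairs form a vector space. Equality of the Cauchy data means that every solution of either equation with exterior value in $C_c^\infty(W_1)$ belongs to a matched pair. Every matched pair satisfies
\begin{equation}\label{eq:matched}
a_1K(a_1u_1)=a_2K(a_2u_2)\quad\text{a.e.\ in }W_2\setminus\supp f.
\end{equation}

\begin{proposition}[Exterior determination]\label{prop:ext}
Let $(\gamma_1,q_1)$ and $(\gamma_2,q_2)$ be admissible pairs with the same Cauchy data, and assume \textup{(G)}. Then there is $c>0$ such that $h=1/c$ a.e.\ in $W_1$, $h=c$ a.e.\ in $W_2$, and
\begin{equation}\label{eq:relation}
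a_2u_2=c\,a_1u_1\quad\text{a.e.\ in }\R^n
\end{equation}
for every matched pair $(u_1,u_2)$.
\end{proposition}

\begin{proof}
Choose balls $D_1,D_2\Subset W_1$ and $D_3\Subset W_2$ with pairwise disjoint closures. Under (G3), we choose them so that $h$ is constant in $D_3$, and we go directly to Step~3. Otherwise either $n=1$, or we can and do choose all three balls in one component $O$ of $\Omega_e$.

\emph{Step 1: point sources.} By Lemma~\ref{lem:solv}(ii), there is a matched pair $(u_1^*,u_2^*)$ with nonzero exterior value in $C_c^\infty(D_2)$. Put $\Phi_j=K(a_ju_j^*)$. By \eqref{eq:matched} and Lemma~\ref{lem:ucp},
\begin{equation}\label{eq:ref}
\Phi_2=h\Phi_1\quad\text{and}\quad\Phi_1\neq0\quad\text{a.e.\ in }D_3.
\end{equation}

Let $y\in D_1$ be a Lebesgue point of both $a_1$ and $a_2$. For small $\eps$, put $\eta_\eps=\rho_\eps(\cdot-y)$ and $f_\eps=\eta_\eps-T_{D_2}\eta_\eps$. The measures $a_j\eta_\eps\,dx$ converge weakly to $a_j(y)\delta_y$. Hence $T_{D_2}\eta_\eps$ converges in a finite dimensional subspace of $C_c^\infty(D_2)$, and $\|a_jf_\eps\|_{L^1}$ is bounded. By Lemma~\ref{lem:solv}, there are matched pairs $u_{j,\eps}=f_\eps+w_{j,\eps}$ with $w_{1,\eps}$ bounded in $Y_1$.

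The functions $w_{2,\eps}$ are bounded in $Y_2$ as well. Indeed, Lemma~\ref{lem:solv}(i) gives $w_{2,\eps}=w'_\eps+z_\eps$ with $w'_\eps$ bounded and $z_\eps\in Z_2$. By \eqref{eq:matched}, $\|S_2z_\eps\|_{L^1(D_3)}$ is bounded. By \eqref{eq:Sinj}, this expression is a norm on the finite dimensional space $Z_2$.

We pass to a sequence $\eps\to0$ along which both $w_{j,\eps}$ converge weakly. By Lemma~\ref{lem:tail}, for every $x\in D_3$,
\[
K(a_ju_{j,\eps})(x)\to a_j(y)k(x-y)+R_j(x),
\]
where $R_j=Kv_j$ for some $v_j\in L^1_s$ supported in $\overline\Omega\cup\overline{D_2}$. Now \eqref{eq:matched} and \eqref{eq:ref} give $\Phi_2K(a_1u_{1,\eps})=\Phi_1K(a_2u_{2,\eps})$ in $D_3$. In the limit we obtain
\begin{equation}\label{eq:sing}
\big(a_1(y)\Phi_2-a_2(y)\Phi_1\big)\,k(\cdot-y)=\Phi_1R_2-\Phi_2R_1\quad\text{in }D_3.
\end{equation}

\emph{Step 2: continuation to the source.} Let $n\geq2$. The functions $\Phi_j$ and $R_j$ are analytic in $O\setminus\overline{D_2}$. So \eqref{eq:sing} holds in the connected set $O\setminus(\overline{D_2}\cup\{y\})$.

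For $n=1$, let $G\subset\mathbb C$ be the union of the open upper half plane and the two open discs with diameters $D_1$ and $D_3$. This set is simply connected. For real $t\notin G$, the function $k(\cdot-t)|_{D_3}$ extends holomorphically to $G$, with modulus $C_{1,s}|z-t|^{-p}$. Integrating in $t$, we extend $\Phi_j|_{D_3}$ and $R_j|_{D_3}$ holomorphically to $G$. In the rest of this step, $\Phi_j$ and $R_j$ denote these extensions. The function $k(\cdot-y)|_{D_3}$ continues in the same way to the upper half plane, and \eqref{eq:sing} persists there.

In both cases the right side of \eqref{eq:sing} is bounded near $y$. Therefore
\[
a_1(y)\Phi_2(x)-a_2(y)\Phi_1(x)=O(|x-y|^p)\quad\text{as }x\to y,
\]
where $x$ lies in the upper half plane if $n=1$. The left side is analytic near $y$, and $p>1$. So it vanishes at $y$ together with its first derivatives. It follows that $\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1$ vanishes at $y$.

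The functions $\Phi_j$ do not depend on $y$, and almost every $y\in D_1$ is allowed. Thus $\Phi_1\nabla\Phi_2-\Phi_2\nabla\Phi_1$ vanishes in $D_1$, and by analytic continuation also in $D_3$. Hence $\Phi_2=c\,\Phi_1$ for a constant $c$, first in a ball of $D_3$ where $\Phi_1\neq0$ and then in all of $D_3$. By \eqref{eq:ref}, $h=c$ a.e.\ in $D_3$, and in particular $c>0$.

\emph{Step 3: proof of \eqref{eq:relation}.} We now know that $h$ equals a constant $c$ in $D_3$. Suppose first that the exterior value $f$ of the matched pair vanishes in some ball of $D_3$. In that ball, $v=c\,a_1u_1-a_2u_2$ vanishes, and so does $Kv$ by \eqref{eq:matched}. Lemma~\ref{lem:ucp} gives $v=0$.

For general $f$, choose a smooth function $\chi$ that equals $0$ in one ball of $D_3$ and $1$ in another. There is a matched pair with exterior value $f'=\chi f-T_{D_2}(\chi f)$. Both $f'$ and $f-f'$ vanish in a ball of $D_3$, so \eqref{eq:relation} follows by linearity.

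\emph{Step 4: the values of $h$.} Let $D\in\{D_1,D_2\}$. Restricting \eqref{eq:relation} to $W_1$ gives $(a_2-ca_1)(f-T_Df)=0$ for all $f\in C_c^\infty(W_1)$. So $h=1/c$ a.e.\ in $W_1\setminus\overline D$.

Next, take a matched pair with nonzero exterior value in $C_c^\infty(D)$. By \eqref{eq:matched} and \eqref{eq:relation}, $(a_1-ca_2)K(a_1u_1)=0$ a.e.\ in $W_2\setminus\overline D$. By Lemma~\ref{lem:ucp}, $h=c$ a.e.\ in this set. The two choices of $D$ together give the claim.
\end{proof}

\subsubsection{The absorption in the measurement set}

If $W\neq\emptyset$, then $c=1$ in Proposition~\ref{prop:ext}. The function $a_2-a_1\in L^1_s$ then vanishes in $W_1\cup W_2$, and
\begin{equation}\label{eq:F}
F=K(a_2-a_1)
\end{equation}
is real analytic in $W$.

\begin{lemma}[Difference of the Neumann data]\label{lem:diff}
Suppose that $h=1/c$ a.e.\ in $W_1$ and $h=c$ a.e.\ in $W_2$. Let $u_j=f+w_j$ with $f\in C_c^\infty(W_1)$, $w_j\in Y_j$ and $a_2w_2=c\,a_1w_1$. Then, for all $g\in C_c^\infty(W_2)$,
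\[
\cB_1(u_1,g)-\cB_2(u_2,g)=\langle q_1-q_2-a_1F,fg\rangle,
\]
where the right side is read as zero if $W=\emptyset$.
\end{lemma}

\begin{proof}
We compare the terms of \eqref{eq:neumann}. In $W_2$ we have $S_2w_2=ca_2K(a_1w_1)=S_1w_1$. If $W=\emptyset$, then $fg=0$, and $B_{\gamma_j}(f,g)=-\int a_jg\,K(a_jf)\,dx$ does not depend on $j$.

Let $W\neq\emptyset$ and put $U=W_1\cup W_2$. The function $a_1(x)a_1(y)-a_2(x)a_2(y)$ vanishes on $U\times U$, and $(f(x)-f(y))(g(x)-g(y))$ vanishes on $U^c\times U^c$. By symmetry,
\begin{align*}
&B_{\gamma_1}(f,g)-B_{\gamma_2}(f,g)\\
&\qquad=\int_Ua_1(x)f(x)g(x)\int_{U^c}(a_1-a_2)(y)k(x-y)\,dy\,dx=-\int_Wa_1Ffg\,dx.\qedhere
\end{align*}
\end{proof}

\subsubsection{Uniqueness of the diffusion and the absorption}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W\ne\emptyset$, Proposition~\ref{prop:ext} applies with $c=1$. So $\gamma_1=\gamma_2$ a.e.\ in $W_1\cup W_2$. Given $g\in C_c^\infty(W)$, choose $f_0\in C_c^\infty(W)$ equal to one on $\supp g$, and a ball $D\Subset W\setminus\supp g$. There is a matched pair with exterior value $f=f_0-T_Df_0$, and $fg=g$. Lemma~\ref{lem:diff} gives $\langle q_1-q_2-a_1F,g\rangle=0$. This is \eqref{eq:analytic}, with $F$ as in \eqref{eq:F}.

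Each of the conditions (i)--(iv) implies that the Taylor series of $F$ at some point of $W$ is a polynomial. In the cases (i) and (ii), $F$ vanishes in a component of $W$, by the fact quoted after Lemma~\ref{lem:ucp}. In case (iv), $F$ is a polynomial in a component of $W$. In case (iii), a lowest order nonzero homogeneous Taylor term of $F$ at $x_0$ would vanish at every limit of the directions, and hence on all of $S^{n-1}$. So there is no such term.

Lemma~\ref{lem:ucp} now gives $a_1=a_2$ a.e.\ in $\R^n$. Thus $F=0$ and $q_1=q_2$ in $W$. Furthermore, $Y_1=Y_2$ and $S_1=S_2$, and by \eqref{eq:relation} each matched pair has the form $(f+w,f+w)$. By \eqref{eq:sol}, $\cB_1(w,\varphi)=\cB_2(w,\varphi)$ for these $w$ and all $\varphi\in Y_1$. By Lemma~\ref{lem:solv}(iii), the same holds for all $w\in Y_1$. Hence $\langle q_1-q_2,\varphi\psi\rangle=0$ for all $\varphi,\psi\in C_c^\infty(\Omega)$, that is, $q_1=q_2$ in $\Omega$.
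\end{proof}

\subsection{Characterization of the gauge}\label{sec:gauge}

From now on, $\gamma_j$ is uniformly elliptic and $q_j\in M(H^s\to H^{-s})$. Thus $Y_1=Y_2=\widetilde H^s(\Omega)$ and $h,h^{-1}\in L^\infty(\R^n)$. The forms $\cB_j$ need not be bounded below, so the following estimate cannot be obtained from coercivity.

\begin{lemma}[Multiplier estimate]\label{lem:mult}
There is $C>0$ with the following property. If $u,hu\in H^s$ and $\cB_2(hu,hu)=\cB_1(u,u)$, then
\[
C^{-1}\|u\|_{H^s}\leq\|hu\|_{H^s}\leq C\|u\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Write $\delta u=u(x)-u(y)$. The pointwise identity
\[
\delta(h^2u)=(h(x)+h(y))\,\delta(hu)-h(x)h(y)\,\delta u
\]
shows that $\|h^2u\|_{H^s}\leq C(\|hu\|_{H^s}+\|u\|_{H^s})$. By Lemma~\ref{lem:product}, $\langle q_2(hu),hu\rangle=\langle q_2(h^2u),u\rangle$. Therefore
\[
B_{\gamma_2}(hu,hu)=\cB_1(u,u)-\langle q_2(h^2u),u\rangle\leq C\|u\|_{H^s}\big(\|u\|_{H^s}+\|hu\|_{H^s}\big).
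\]
Adding $\|hu\|_{L^2}^2\leq C\|u\|_{L^2}^2$ and using Young's inequality, we get the upper bound. The lower bound follows by exchanging the two pairs.
\end{proof}

Suppose that $h\in H^s_{loc}(\Omega)$, $u,hu\in\widetilde H^s(\Omega)$ and $v\in C_c^\infty(\Omega)$. Expanding the products gives
\[
\delta(hu)\,\delta(hv)-h(x)h(y)\,\delta u\,\delta v=\delta h\,\delta(huv).
\]
We integrate this against $\frac12a_2(x)a_2(y)k(x-y)$ and apply Lemma~\ref{lem:product} to the terms containing $q_j$. The result is
\begin{equation}\label{eq:liouville}
\cB_2(hu,hv)-\cB_1(u,v)=\big\langle L^s_{\gamma_2}h+q_2h-q_1h^{-1},\,huv\big\rangle.
\end{equation}
This identity replaces the Liouville reduction. It requires regularity only of the quotient $h$.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Both directions pass through the following statement:
\begin{equation}\label{eq:conj}
\begin{gathered}
u\mapsto hu\text{ is an isomorphism of }\widetilde H^s(\Omega),\text{ and}\\
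\cB_2(hu,hv)=\cB_1(u,v)\quad\text{for all }u,v\in\widetilde H^s(\Omega).
\end{gathered}
\end{equation}
Note also that, if (a) holds and $W\neq\emptyset$, then in $W$ we have $h=1$ and $L^s_{\gamma_2}h=a_2K(a_2(1-h))=a_1F$. So in $W$ the equation \eqref{eq:gauge} is equivalent to $q_1-q_2=a_1F$.

\emph{Necessity.} Assume that the Cauchy data agree. Proposition~\ref{prop:ext} gives (a), and the first paragraph of the proof of Theorem~\ref{thm:main} gives \eqref{eq:gauge} in $W$. For a matched pair $u_j=f+w_j$ we have $w_2=chw_1$ and $a_2f=ca_1f$. By \eqref{eq:sol},
\[
\cB_2(w_2,w_2)=\int a_2fK(a_2w_2)\,dx=c^2\int a_1fK(a_1w_1)\,dx=c^2\cB_1(w_1,w_1).
\]
Thus $\cB_2(hw_1,hw_1)=\cB_1(w_1,w_1)$.

By Lemma~\ref{lem:solv}(iii), the functions $w_1$ form a dense subspace of $\widetilde H^s(\Omega)$, and so do the functions $hw_1$. By Lemma~\ref{lem:mult}, the map $w_1\mapsto hw_1$ extends to an isomorphism of $\widetilde H^s(\Omega)$. The extension is still multiplication by $h$, because this operation is continuous on $L^2$. Continuity and polarization now give \eqref{eq:conj}, and in particular $h\in H^s_{loc}(\Omega)$. Given $\varphi\in C_c^\infty(\Omega)$, apply \eqref{eq:liouville} with $u=\varphi/h$ and with $v=1$ on $\supp\varphi$. This proves \eqref{eq:gauge} in $\Omega$.

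\emph{Sufficiency.} Assume (a) and (b). Multiplication by $h$ or by $h^{-1}$ maps $C_c^\infty(\Omega)$ into $\widetilde H^s(\Omega)$. By \eqref{eq:liouville}, $\cB_2(hu,hv)=\cB_1(u,v)$ for all $u,v\in C_c^\infty(\Omega)$. By Lemma~\ref{lem:mult} and density, multiplication by $h$ is bounded and bounded below on $\widetilde H^s(\Omega)$. Its range is closed and contains $C_c^\infty(\Omega)$. Hence \eqref{eq:conj} holds.

Let $f\in C_c^\infty(W_1)$ and $w_1,\varphi\in\widetilde H^s(\Omega)$, and put $w_2=chw_1$. Then
\[
\cB_2(w_2,h\varphi)-\int fS_2(h\varphi)\,dx=c\Big(\cB_1(w_1,\varphi)-\int fS_1\varphi\,dx\Big).
\]
By \eqref{eq:sol}, the map $f+w_1\mapsto f+w_2$ is a bijection between the solutions of the two equations with exterior value $f$. By Lemma~\ref{lem:diff}, it preserves the Neumann data in $W_2$.
\end{proof}

\begin{remark}\label{rem:suff}
The proof of sufficiency does not use the Fredholm property. If (a) and (b) hold and one pair is admissible, then \eqref{eq:conj} shows that the other pair is admissible too.
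\end{remark}

\subsection{Piecewise constant diffusions}\label{sec:pc}

\begin{lemma}[Interaction of a set with its complement]\label{lem:set}
Let $\Sigma\subset\R^n$ be measurable, and suppose that $\Sigma$ and $\Sigma^c$ both have positive measure. Put $V(x)=\int_{\Sigma^c}k(x-y)\,dy$. Then $\int_{\Sigma\cap B_{2R}}V^{1/(2s)}\,dx=\infty$ for some $R>0$.
\end{lemma}

\begin{proof}
Choose $R$ such that $\one_\Sigma$ is not a.e.\ constant in $B_R$. For small $\tau>0$, put
\[
\theta_\tau(x)=\frac{|\Sigma\cap B_\tau(x)|}{|B_\tau|},\qquad M_\tau=\{x\in B_R\,;\,1/4<\theta_\tau(x)<3/4\}.
\]
The function $t_\tau=\min(3/4,\max(1/4,\theta_\tau))$ has Lipschitz constant at most $C/\tau$, and its gradient vanishes a.e.\ in $B_R\setminus M_\tau$. As $\tau\to0$, it converges in $L^1(B_R)$ to a nonconstant function. The Poincar\'e inequality in $W^{1,1}(B_R)$ therefore gives $|M_\tau|\geq c\tau$ for all small $\tau$.

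Let $\Sigma_\tau=\{x\in\Sigma\,;\,\dist(x,M_\tau)<\tau\}\subset B_{2R}$. By Fubini's theorem,
\[
|\Sigma_\tau|\geq\int_{M_\tau}\theta_\tau\,dx\geq c\tau/4.
\]
For $x\in\Sigma_\tau$ we have $|B_{2\tau}(x)\setminus\Sigma|\geq|B_\tau|/4$, and so $V(x)\geq c'\tau^{-2s}$. Consequently, for all large $t$, the set $\{x\in\Sigma\cap B_{2R}\,;\,V(x)^{1/(2s)}\geq t\}$ has measure at least $c''/t$. Integration in $t$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Condition (G3) holds, so Theorem~\ref{thm:gauge} applies. The function $h$ takes finitely many values and equals one outside $\Omega$. Suppose that $h\neq1$ on a set of positive measure. After exchanging the pairs if necessary, its essential maximum $\mu$ is greater than one. Up to null sets, $\Sigma=\{h=\mu\}$ is contained in $\Omega$, and $h\leq\mu-\kappa$ in $\Sigma^c$ for some $\kappa>0$. Hence
\[
\one_\Sigma=\kappa^{-1}(h-\mu+\kappa)_+\in H^s_{loc}(\Omega).
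\]
We test \eqref{eq:gauge} with $\eta\one_\Sigma$, where $0\leq\eta\in C_c^\infty(\Omega)$. The integrand of $B_{\gamma_2}(h,\eta\one_\Sigma)$ vanishes on $\Sigma\times\Sigma$ and on $\Sigma^c\times\Sigma^c$. Using Lemma~\ref{lem:product}, we get
\[
\int_\Sigma\eta(x)a_2(x)\int_{\Sigma^c}a_2(y)(\mu-h(y))k(x-y)\,dy\,dx=\int_\Sigma\Big(\frac{q_1}\mu-\mu q_2\Big)\eta\,dx.
\]
Since $\eta$ is arbitrary, $V\leq C(|q_1|+|q_2|)$ a.e.\ in $\Sigma$. As $r\geq\frac1{2s}$, this contradicts Lemma~\ref{lem:set}. Thus $h=1$ a.e., and \eqref{eq:gauge} gives $q_1=q_2$ in $\Omega\cup W$.

For the last assertion, let $s<1/2$ and let $D\Subset\Omega$ be a ball. Then $\one_D\in H^s$, and $g=(-\Delta)^s\one_D$ is a function with $|g(x)|\leq C\dist(x,\partial D)^{-2s}$. For $s<1/2$ one has the Hardy inequality
\[
\int_{\R^n}u^2\dist(x,\partial D)^{-2s}\,dx\leq C\|u\|_{H^s}^2,\qquad u\in H^s
\]
(apply \cite[Chapter 1, Theorem 11.2]{LM72} on both sides of $\partial D$). Put
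\[
h=1+\one_D,\qquad(\gamma_1,q_1)=(h^2,h^2+hg),\qquad(\gamma_2,q_2)=(1,1).
\]
Then $q_1\in M(H^s\to H^{-s})$, and $q_1\in L^t_{loc}(\R^n)$ for all $1\le t<\frac1{2s}$. Conditions (a) and (b) of Theorem~\ref{thm:gauge} hold. By that theorem and Remark~\ref{rem:suff}, both pairs are admissible and have the same Cauchy data.
\end{proof}

\subsection{Non-uniqueness}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $N=\deg P$, and fix a nonnegative function $0\neq\psi\in C_c^\infty(D)$. With the polynomials of Lemma~\ref{lem:kernel}, define
\[
m=\sum_{|\alpha|\leq N}\frac1{\alpha!}P_{\alpha,N}(\partial)\big(\psi\,\partial^\alpha P\big)\in C_c^\infty(D).
\]
For $x\notin\overline D$, we move the derivatives onto the kernel and use Taylor's formula for $P$. This gives
\begin{equation}\label{eq:algebraic}
\begin{split}
Km(x)&=\int_D\psi(y)\sum_{|\alpha|\leq N}\frac{\partial^\alpha P(y)}{\alpha!}\,\frac{(x-y)^\alpha}{|x-y|^{p+2N}}\,dy\\
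&=P(x)\int_D\frac{\psi(y)}{|x-y|^{p+2N}}\,dy.
\end{split}
\end{equation}
The last integral is positive, and in particular $m\neq0$. Set
\[
h=1+\eps m,\qquad\gamma=h^2,\qquad q=h^2+\eps h(-\Delta)^sm.
\]
The function $(-\Delta)^sm$ is smooth and bounded. So for small $\eps>0$, we have $h>0$, and $\gamma$ and $q$ are smooth with values in $[1/2,2]$. Both $(\gamma,q)$ and $(1,1)$ are admissible by Remark~\ref{rem:examples}(b). We have $h=1$ in $\Omega_e$ and $(-\Delta)^sh+h=qh^{-1}$ in $\R^n$. By Theorem~\ref{thm:gauge}, the two pairs have the same Cauchy data for all measurement sets. Finally, $q-1=-\eps Km$ in $\Omega_e$. By \eqref{eq:algebraic}, this function vanishes exactly where $P$ does.
\end{proof}

\begin{thebibliography}{CRZ22}

\bibitem[AL98]{AL98} S.~R. Arridge and W.~R.~B. Lionheart, Nonuniqueness in diffusion-based optical tomography, \emph{Opt. Lett.} 23 (1998), 882--884.

\bibitem[Cov20]{Cov20} G.~Covi, Inverse problems for a fractional conductivity equation, \emph{Nonlinear Anal.} 193 (2020), 111418.

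\bibitem[CRZ22]{CRZ22} G.~Covi, J.~Railo and P.~Zimmermann, The global inverse fractional conductivity problem, arXiv:2204.04325.

\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[Har09]{Har09} B.~Harrach, On uniqueness in diffuse optical tomography, \emph{Inverse Problems} 25 (2009), 055010.

\bibitem[Har12]{Har12} B.~Harrach, Simultaneous determination of the diffusion and absorption coefficient from boundary data, \emph{Inverse Probl. Imaging} 6 (2012), 663--679.

\bibitem[Kry18]{Kry18} N.~V. Krylov, On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci, arXiv:1810.07648.

\bibitem[Lin26]{Lin26} Y.-H. Lin, Recovering stable kernels from exterior measurements, arXiv:2606.06427.

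\bibitem[LM72]{LM72} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem[LZ24]{LZ24} Y.-H. Lin and P.~Zimmermann, Approximation and uniqueness results for the nonlocal diffuse optical tomography problem, arXiv:2406.06226.

\bibitem[Rie38]{Rie38} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem[RS20]{RS20} A.~R\"uland and M.~Salo, The fractional Calder\'on problem: low regularity and stability, \emph{Nonlinear Anal.} 193 (2020), 111529.

\bibitem[RZ22a]{RZ22a} J.~Railo and P.~Zimmermann, Counterexamples to uniqueness in the inverse fractional conductivity problem with partial data, arXiv:2203.02442.

\bibitem[RZ22b]{RZ22b} J.~Railo and P.~Zimmermann, Low regularity theory for the inverse fractional conductivity problem, arXiv:2208.11465.

\bibitem[UZ26]{UZ26} G.~Uhlmann and P.~Zimmermann, Fractional Calder\'on problem with $L^\infty$-conductivities, arXiv:2610.17524.

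\bibitem[Zim23]{Zim23} P.~Zimmermann, Inverse problem for a nonlocal diffuse optical tomography equation, arXiv:2302.08610.

\end{thebibliography}

\end{document}
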